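\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\title[Cluster formation with sharp sensing zones]{Cluster formation for aggregation equations with sharp sensing zones and the $2R$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mb}{\mathbf 1}
\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider agents on an interval of length $L$ which attract each other inside a sharp sensing zone of radius $R$, that is, the continuous-time Hegselmann--Krause model, with independent uniform initial positions. The $2R$ conjecture predicts that such agents gather in clusters roughly $2R$ apart. We prove this law, with its exact constant, for the stage at which the clusters form. Let $R=1$, let $n\to\infty$ be the number of agents per unit length, and let $L\gg(\log n)^3$. In the bulk, the system follows its mean-field limit until the time $\frac{1}{2\gamma}\log n+\frac1{4\gamma}\log\log n$, where $\gamma=2.126\ldots$ From then on it follows a random translate of a single periodic solution of the aggregation equation, of period $\ell\approx2.290$. At least $87\%$ of the mass of this solution collapses onto a lattice, and the number of macroscopic clusters formed is asymptotic to $L/\ell$.
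\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In many models of swarms, crowds and opinions, an individual reacts only to those lying in its sensing zone. The basic question about such models is which patterns this rule produces from a disordered population. We study it for the simplest one, the continuous-time version \cite{BHT3} of the model of Hegselmann and Krause \cite{HK}. We take the sensing radius $R$ as the unit of length, place $N$ agents in $[0,L]$, set $n:=N/L$, and consider
\bq\label{sys}
\left\{\begin{array}{l}
\displaystyle \dot x_i=\frac1n\sum_{j=1}^N(x_j-x_i)\mb_{\{|x_j-x_i|<1\}},\quad i=1,\dots,N,\quad t>0,\\[4mm]
x_1(0),\dots,x_N(0)\ \mbox{ independent and uniform on }[0,L].
\end{array}\right.
\eq
This is the system of Choi and Salem \cite{CS} in one dimension, without noise, for a quadratic potential and the zone $(-1,1)$. The convex hull of the agents shrinks, so a reflecting boundary at $0$ and $L$ never acts. The associated mean-field equation is
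\bq\label{pde}
\pa_t\rho+\pa_x(\rho v)=0,\qquad v(t,x)=\int_{-1}^1y\,\rho(t,x+y)\,dy.
\eq

For almost every initial datum, \eqref{sys} has a unique global solution, which converges to clusters at mutual distance at least $1$ \cite{BHT3}. In simulations the distance is markedly larger, a little above $2$. Blondel, Hendrickx and Tsitsiklis \cite{BHT1,BHT2} named this observation the \emph{$2R$ conjecture}, originally for the discrete-time model, and related it to a stability condition for equilibria. Dey, Etesami and Gopalan \cite{DEG} obtained a version in expectation for data given by a stationary point process. The work closest to ours is that of Garnier, Papanicolaou and Yang \cite{GPY}, see also Wang, Li, E and Chazelle \cite{WLEC}. They linearize \eqref{pde} around a constant density and argue formally that the most unstable mode, excited by the fluctuations of the particle system, fixes the distance between clusters and makes them appear at a time of order $\log n$. The wave number $q$ and the rate $\gamma$ below come from that computation.

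Propagation of chaos for sharp sensing zones was proved in \cite{CCHS,CS} by means of weak-strong estimates going back to Hauray \cite{Hau}. These results hold on fixed time intervals, on which no cluster forms in the bulk. For \eqref{sys} the weak-strong estimate grows like $e^{4t}$, so it is lost at about the time $\frac18\log n$, roughly half of what is needed. There are general methods for passing from a linear instability to a nonlinear one; see \cite{GH} for pattern formation, \cite{DOPT} for spinodal decomposition in a stochastic spin system, and \cite{HN} for mean-field limits. We use their common strategy of following the linear flow until the amplitude is almost of order one. In our case, however, nothing damps the small scales. The kernel is discontinuous, there is no diffusion, and modes of arbitrarily high frequency grow at a rate within $6\%$ of the maximal one. Microscopic clusters may therefore appear long before the macroscopic ones, and they act on the low frequencies.

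The purpose of this paper is to follow \eqref{sys} through the breakdown of its mean-field limit and the subsequent nonlinear stage, and to prove the $2R$ law for the clusters which emerge. The main new ingredient is a nonlinear estimate showing that the microscopic oscillations grow strictly more slowly than the dominant mode. A second one is an invariant region which shows that the selected periodic solution forms exactly one macroscopic cluster per period.

We now fix some notation. Constants $c,C>0$ do not depend on $n$ or $L$, and $\|\cdot\|$ is the supremum norm on $\R$. We write $f(x\pm)$ for one-sided limits. An event holds with high probability (w.h.p.) if its probability tends to one as $n\to\infty$.

The paper is organized as follows. The remainder of this section contains the main results, the properties of the linearized operator, and a local weak-strong estimate. In Section \ref{sec:per} we construct the periodic solution and determine its large-time behavior. Section \ref{sec:lin} treats the growth of the initial fluctuations. In Section \ref{sec:cl} we combine the two and count the clusters. Appendix \ref{app} contains an estimate for the linearized semigroup.

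\subsection{Main results}
It is convenient to label the agents by mass.

\begin{definition}
A \emph{profile} is a nondecreasing function $X$ on an interval $I$ of labels. Its velocity field is
\[
\V[X](x):=\int_I(X(m)-x)\mb_{\{|X(m)-x|<1\}}\,dm.
\]
A \emph{solution} is a family of profiles $X(t,\cdot)$, locally Lipschitz in $t$ uniformly in $m$, such that for every $m$
\bq\label{lag}
\pa_tX(t,m)=\V[X(t,\cdot)](X(t,m))\quad\mbox{for a.e. }t.
\eq
It is \emph{regular} if $I=\R$ and $X(t,\cdot)$ is bi-Lipschitz, locally uniformly in $t$.
\end{definition}

A solution of \eqref{sys} satisfies $\dot x_j-\dot x_i\ge-L(x_j-x_i)$ whenever $x_j>x_i$, so the agents keep their order. After renumbering them increasingly,
\[
X^n(t,m):=x_{\lceil nm\rceil}(t),\qquad m\in(0,L],
\]
is a solution of \eqref{lag}. For a regular solution, the derivative $\rho$ of the inverse of $X(t,\cdot)$ solves \eqref{pde}.

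The constant density corresponds to $X(t,m)=m$. The linearization of \eqref{lag} around it is $\pa_tu=Au$, where
\[
Au(m):=\int_{-1}^1u(m+y)\,dy-u(m+1)-u(m-1)\quad\mbox{has the symbol}\quad\Gamma(p):=2\Big(\frac{\sin p}{p}-\cos p\Big).
\]
By Lemma \ref{lem:symb} below, $\Gamma$ has a unique maximum point $q$ in $(0,\infty)$. We set
\[
\gamma:=\Gamma(q)\approx2.126,\qquad\beta:=-\Gamma''(q)>0,\qquad\ell:=\frac{2\pi}{q}\approx2.290,\qquad T_n:=\frac{\log n}{2\gamma}+\frac{\log\log n}{4\gamma}.
\]
Our first result describes the solution which leaves the constant state along the most unstable mode.

\begin{theorem}\label{thm:per}
There exists a unique solution $Y$ of \eqref{lag}, defined for all $(t,m)\in\R^2$, such that
\bq\label{anc}
\sup_{m\in\R}\big|Y(t,m)-m+e^{\gamma t}\sin(qm)\big|=O(e^{2\gamma t})\quad\mbox{as }t\to-\infty.
\eq
It is regular and odd in $m$, it satisfies $Y(t,m+\ell)=Y(t,m)+\ell$, and its density satisfies $\|\rho(t)-1\|=O(e^{\gamma t})$ as $t\to-\infty$. Moreover,
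\bq\label{collapse}
\lim_{t\to\infty}Y(t,m)=k\ell\quad\mbox{whenever }k\in\Z\mbox{ and }|m-k\ell|\le1.
\eq
\end{theorem}

Thus, out of the mass $\ell$ of each period, a mass of at least $2$ collapses to one point. We next show that the particle system selects this solution.

\begin{theorem}\label{thm:main}
Let $n\to\infty$, and let $m_n$ be labels with $(\log n)^3<m_n<L-(\log n)^3$. One can realize \eqref{sys} on a probability space carrying two independent random variables $\tau_n$ and $\theta_n$ with the following properties. The phase $\theta_n$ is uniform on $[0,\ell)$, the law of $e^{2\gamma\tau_n}$ converges to the exponential law with mean $2q^{-2}\sqrt{2\gamma/(\pi\beta)}$, and for every $S>0$
\[
\sup_{0\le t\le T_n+S}\ \sup_{|m|\le S}\Big|X^n(t,m_n+m)-X^n(0,m_n)-\theta_n-Y(t-T_n+\tau_n,m-\theta_n)\Big|\to0
\]
in probability.
\end{theorem}

To count the clusters, fix $r\in(0,1)$. A \emph{block} at time $t$ is a set of $\lceil3n/2\rceil$ consecutive agents whose positions have diameter at most $r$. Let $\mathcal N_r(t)$ be the largest number of pairwise disjoint blocks.

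\begin{theorem}\label{thm:2R}
Suppose that $n\to\infty$ and $L/(\log n)^3\to\infty$. Then, for every $r\in(0,1)$,
\[
\lim_{s\to\infty}\ \limsup_{n\to\infty}\ \E\left|\frac{\mathcal N_r(T_n+s)}{L}-\frac1\ell\right|=0.
\]
\end{theorem}

\begin{remark}
By Proposition \ref{prop:stab} below, the mean-field solution issued from the uniform density on $[0,L]$ stays asymptotically constant near the label $m_n$ up to the time $T_n+S$. Hence Theorem \ref{thm:main} also identifies, up to $O(1)$, the time at which propagation of chaos fails in the bulk.
\end{remark}

\begin{remark}
We do not prove the $2R$ conjecture in all its forms. We let $n\to\infty$ before $s\to\infty$, so we do not exclude that the clusters move or merge much later, and we make no claim about the limit $t\to\infty$ at fixed $N$. We do not treat the discrete-time model, nor the neighborhood of the endpoints, where the pattern is created by the boundary rather than by the fluctuations.
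\end{remark}

\subsection{The most unstable mode}
We write
\[
\eta:=\frac\ell2-1,\qquad\phi:=q\eta=\pi-q.
\]

\begin{lemma}\label{lem:symb}
On $[0,\infty)$, the function $\Gamma$ attains its maximum at a single point $q$. We have $\Gamma''(q)<0$, $\Gamma<2.03$ on $[\pi,\infty)$, and
\begin{gather*}
2.743<q<2.744,\qquad2.126<\gamma<2.128,\qquad-1.662<\Gamma(2q)<-1.657,\qquad0.1448<\eta<0.1454,\\
\sin\phi>0.3871,\qquad0.7138<\sin2\phi<0.7155,\qquad\sin3\phi>0.929,\qquad\sin4\phi>0.999.
\end{gather*}
\end{lemma}
\begin{proof}
We have $\Gamma\le2$ on $[\pi,2\pi]$ and $\Gamma(p)\le2\sqrt{1+p^{-2}}<2.03$ for $p\ge2\pi$. Next, $p^2\Gamma'(p)/2=h(p):=p\cos p+(p^2-1)\sin p$ and $h'(p)=p(\sin p+p\cos p)$. On $(0,\pi)$, the function $h'$ changes sign once, from positive to negative, while $h(0)=0$ and $h(\pi)<0$. So $h$ has exactly one zero $q$ in $(0,\pi)$, and $h'(q)<0$. Since $h(2.743)>0.004$ and $h(2.744)<-0.001$, we obtain the bounds on $q$, and $0.3975<\phi<0.3986$. The other values follow from $\gamma\ge\Gamma(2.744)>2.126$, $\gamma=2(q^{-1}\sin\phi+\cos\phi)$ and $\Gamma(2q)=-q^{-1}\sin2\phi-2\cos2\phi$.
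\end{proof}

Two consequences drive the proof of Theorem \ref{thm:main}. The inequality $\gamma>2$ says that the dominant mode grows faster than the microscopic oscillations. The inequality $2\gamma>4$ says that quadratic errors are small enough to be handled by the weak-strong estimate.

\subsection{Weak-strong Lipschitz estimate}
To a profile $X$ we associate
\[
F(x):=\sup\{m:X(m)\le x\},\qquad G(x):=F(x)-x,
\]
with $\sup\emptyset:=\inf I$. An integration by parts gives
\bq\label{vG}
\V[X](x)=G((x+1)-)+G(x-1)-\int_{-1}^1G(x+y)\,dy.
\eq
In particular, a bi-Lipschitz profile on $\R$ with density $\rho=F'$ satisfies $\V=-AG$ and $\pa_x\V=-A(\rho-1)$. We shall also use that, if $m_y$ is $F(y)$ or $F(y-)$ and lies in the interior of $I$, then
\bq\label{inv}
X(m_y-)\le y\le X(m_y+).
\eq
The next lemma is a local, one-dimensional form of the $\mathcal W_\infty$ estimate of \cite{CS}, with an explicit constant.

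\begin{lemma}\label{lem:ws}
Let $Y$ be a profile on $\R$ with $M^{-1}\le\pa_mY\le M$ and density $\rho$, and set $K:=6M$. Let $X$ be another profile.
\begin{itemize}
\item[(i)] If $|X-Y|\le z\le2$ on $[m-K,m+K]$, then
\[
\big|\V[X](X(m))-\V[Y](Y(m))\big|\le\big(4+8\|\rho-1\|\big)z.
\]
\item[(ii)] If $X(m-K)\le Y(m-K)+2$ and $X(m)\ge Y(m)-2$, then $\V[X](X(m))\ge-K$. If $X(m+K)\ge Y(m+K)-2$ and $X(m)\le Y(m)+2$, then $\V[X](X(m))\le K$.
\end{itemize}
\end{lemma}
\begin{proof}
In the first case of (ii) we have $X(m)-X(m-K)\ge K/M-4=2$. Only labels in $(m-K,m)$ can therefore pull $X(m)$ to the left. The second case is symmetric.

In (i), the same computation gives $|X(m\pm K)-X(m)|\ge2$. For $|y-X(m)|\le1$, the labels $F_X(y\pm)$ thus lie in $[m-K,m+K]$, and \eqref{inv} yields $|Y(F_X(y\pm))-y|\le z$. Hence $|F_X(y\pm)-F_Y(y)|\le\|\rho\|z$. By \eqref{vG}, the two fields differ by at most $4\|\rho\|z$ at $X(m)$. Finally, $\V[Y]$ is Lipschitz with constant $4\|\rho-1\|$.
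\end{proof}

The following stability estimate requires no information on $X$ outside a window of labels.

\begin{proposition}\label{prop:stab}
Let $Y$ be a regular solution on $[t_1,t_2]$ with $M^{-1}\le\pa_mY\le M$ and density $\rho$. Let $X$ be a solution such that $|X(t_1,m)-Y(t_1,m)|\le e_0$ for $|m|\le W$. Set
\[
E(t):=e_0\exp\Big(\int_{t_1}^t\big(4+8\|\rho(s)-1\|\big)ds\Big),
\]
and assume that $E(t_2)\le1$. Then there is $\Lambda$, depending only on $M$, such that
\[
|X(t,m)-Y(t,m)|\le E(t)+e^{|m|-W+\Lambda(t-t_1)}\quad\mbox{for }t\in[t_1,t_2],\ |m|\le W-\Lambda(t-t_1)-6M.
\]
\end{proposition}
\begin{proof}
Put $W_t:=W-\Lambda(t-t_1)$ and $\zeta:=e^{|m|-W_t}$, so that $E+\zeta\le2$ for $|m|\le W_t$. We propagate the two inequalities
\bq\label{boot}
X-Y\ge-E-\zeta\ \mbox{ on }[-W_t+K,W_t],\qquad X-Y\le E+\zeta\ \mbox{ on }[-W_t,W_t-K].
\eq
Suppose that they hold up to some time, and let $m\in[-W_t+K,W_t]$. If $|m|\le W_t-2K$, Lemma \ref{lem:ws} (i) gives
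\[
|\pa_t(X-Y)|\le\big(4+8\|\rho-1\|\big)\big(E+e^K\zeta\big).
\]
Otherwise $\zeta\ge e^{-2K}$. Since the second inequality in \eqref{boot} is available at $m-K$, Lemma \ref{lem:ws} (ii) and $|\pa_tY|\le2M$ give $\pa_t(X-Y)\ge-(K+2M)e^{2K}\zeta$. For $\Lambda$ large we have in both cases
\[
\pa_t(X-Y)\ge-E'-\tfrac12\pa_t\zeta.
\]
The windows shrink in time, so we may integrate and obtain the first inequality in \eqref{boot} with $\zeta/2$ in place of $\zeta$. The second is symmetric. The gain is at least $e^{-W}/2$, and $X$ and $Y$ are Lipschitz in time uniformly in $m$. A continuity argument then extends \eqref{boot} to $[t_1,t_2]$.
\end{proof}

\section{Existence and large-time behavior of the periodic solution}\label{sec:per}

In this section we prove Theorem \ref{thm:per}. Let $\mathcal P$ be the set of odd bi-Lipschitz profiles with $Y(m+\ell)=Y(m)+\ell$. For such a profile, $G$ is odd and $\ell$-periodic. Since $\ell=2+2\eta$, every odd $\ell$-periodic continuous function $g$ satisfies
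\bq\label{Aodd}
Ag(x)=g(y)+g(y+2\eta)+\int_y^{y+2\eta}g,\qquad y:=1-x.
\eq
Indeed, $-g(x-1)=g(y)$, $-g(x+1)=g(y+2\eta)$, and $g$ has mean zero. In particular, $\|Ag\|\le\ell\|g\|$.

\subsection{Construction of the solution}
We use the approximation
\[
G_0(t,x):=\e\sin(qx)+c_0\e^2\sin(2qx),\qquad\e:=e^{\gamma t},\qquad c_0:=\frac{\gamma q}{4\gamma-2\Gamma(2q)}\in(0.49,0.495).
\]

\begin{proposition}\label{prop:anc}
There is a regular solution $Y$, defined for all $t\in\R$ and with values in $\mathcal P$, such that $\|\rho(t)-1\|=O(e^{\gamma t})$ as $t\to-\infty$ and
\bq\label{G-G0}
\|G(t)-G_0(t)\|\le2.11\,\e^3\quad\mbox{for}\quad\e\le1/4.
\eq
\end{proposition}
\begin{proof}
$\bullet$ {\bf Step A} ({\it Global existence in $\mathcal P$}): Let an initial profile in $\mathcal P$ be given, with density $\rho_0$. To a trial function $\tilde G$, odd and periodic with $\|1+\pa_x\tilde G\|\le2\|\rho_0\|$, associate the function $G$ obtained by transporting the profile along the Lipschitz field $-A\tilde G$. For short times, this map preserves the constraint and is a contraction in the supremum norm. We thus get a local regular solution. An interval of length $2<\ell$ carries a mass of at most $\ell$, so that
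\[
-\ell\le\pa_x\V=\rho(x+1)+\rho(x-1)-\int_{x-1}^{x+1}\rho\le2\|\rho\|.
\]
Hence $\|\rho\|$ grows at most like $e^{\ell t}$, and $\rho$ stays bounded from below on bounded time intervals. The solution is therefore global.

$\bullet$ {\bf Step B} ({\it Error estimate}): For $s$ very negative, consider the solution with $G(s)=G_0(s)$. Since $G(t,Y(t,m))=m-Y(t,m)$ and $\pa_tY=-AG$, we have
\[
\frac{d}{dt}(G-G_0)(t,Y(t,m))=\mathcal R+(1+\pa_xG_0)A(G-G_0),\qquad\mathcal R:=(1+\pa_xG_0)AG_0-\pa_tG_0.
\]
The choice of $c_0$ cancels the terms of order $\e^2$, and
\[
\mathcal R=qc_0\e^3\sin(qx)\big[(4\gamma+2\Gamma(2q))\cos^2(qx)-2\gamma\big]+qc_0^2\Gamma(2q)\e^4\sin(4qx).
\]
The bracket lies in $[-2\gamma,2\gamma]$. For $\e\le1/4$, Lemma \ref{lem:symb} then gives
\[
\frac{\|\mathcal R\|}{\gamma\e}\le2.72\e^2+0.53\e^3\le2.86\e^2,\qquad\frac{\ell(1+\|\pa_xG_0\|)}{\gamma\e}\le\frac{1.078}{\e}+3.7.
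\]
We apply Gronwall's inequality in the variable $\e$, using $dt=d\e/(\gamma\e)$ and \eqref{Aodd}, and obtain
\[
\|G-G_0\|\le2.86\,\e^3\int_0^1r^{0.922}e^{0.925(1-r)}\,dr.
\]
The integral equals $\sum_{j\ge0}0.925^j/\big(1.922\cdot2.922\cdots(1.922+j)\big)<0.735$. This proves \eqref{G-G0} for $t\ge s$.

$\bullet$ {\bf Step C} ({\it Passing to the limit}): Let $B(t):=\|\log\rho(t)\|$. Since $\int_{x-1}^{x+1}(\rho-1)=G(x+1)-G(x-1)$, we have $\|\pa_x\V\|\le2\|\rho-1\|+2\|G\|$. As long as $B\le0.05$ and $\e\le1/4$, it follows that
\[
B(t)\le Ce^{\gamma s}+\int_s^t\big(2.1B(r)+Ce^{\gamma r}\big)dr.
\]
Because $\gamma>2.1$, we get $B(t)\le Ce^{\gamma t}$ for $s\le t\le t_-$, with $C$ and $t_-$ independent of $s$. By Step A, the solutions are then bi-Lipschitz on every half-line of times bounded from above, uniformly in $s$. We let $s\to-\infty$ along a subsequence by Ascoli's theorem. The fields $-AG$ converge locally uniformly, so the limit is a solution with the stated properties.
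\end{proof}

\subsection{An invariant region}
Let $t_0$ be defined by $e^{\gamma t_0}=1/4$. The next lemma shows that, from this time on, all the mass in $[\eta,1]$ moves towards the origin.

\begin{lemma}\label{lem:inv}
For $t\ge t_0$ we have $F(t,1)\ge1.04$ and $\V[Y(t)]\le-0.005$ on $[\eta,1]$.
\end{lemma}
\begin{proof}
Consider the conditions
\bq\label{region}
G\ge0.04\mbox{ on }[\eta,1],\qquad G\ge0.17\mbox{ on }[2\eta,3\eta],\qquad G\ge0.11\mbox{ on }[1-2\eta,1-\eta].
\eq
We first check them at $t_0$. At that time $\pa_x^2G_0=-\frac14q^2\sin(qx)(1+2c_0\cos(qx))$, so $G_0$ is concave on $[0,\ell/2]$. Lemma \ref{lem:symb} gives the following lower bounds:
\[
\begin{array}{c|cccccc}
x&\eta&2\eta&3\eta&1-2\eta&1-\eta&1\\ \hline
qx&\phi&2\phi&3\phi&\pi-3\phi&\pi-2\phi&\pi-\phi\\
G_0(t_0,x)>&0.118&0.208&0.232&0.201&0.147&0.074
\end{array}
\]
Since $\|G-G_0\|<0.033$ by \eqref{G-G0}, the conditions \eqref{region} hold at $t_0$.

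Now suppose that \eqref{region} holds at some time. As $F$ is nondecreasing and $F(0)=0$, we also have $G(y)\ge-y$ and $G(1+y)\ge0.04-y$ for $y\in[0,\eta]$. Let $x\in[\eta,1]$ and $y=1-x$. By \eqref{Aodd},
\[
AG(x)\ge\left\{\begin{array}{ll}
-\eta+0.17-\eta^2/2&\mbox{if }0\le y\le\eta,\\[1mm]
0.08&\mbox{if }\eta\le y\le1-2\eta,\\[1mm]
0.11+(0.04-\eta)+(0.08\eta-\eta^2/2)&\mbox{if }1-2\eta\le y\le1-\eta.
\end{array}\right.
\]
Each of these numbers exceeds $0.005$. By continuity, $\V=-AG$ stays negative on $[\eta,1]$ for a short time. During that time no trajectory crosses a point $x\in[\eta,1]$ from left to right, so $G(\cdot,x)$ is nondecreasing and \eqref{region} persists. Since \eqref{region} is a closed condition, it holds for all $t\ge t_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:per}}
Let $Y$ be given by Proposition \ref{prop:anc}. Then \eqref{anc} follows from $Y=m-G(t,Y)$. If $\tilde Y$ is another solution satisfying \eqref{anc}, Proposition \ref{prop:stab} with $W\to\infty$ gives, for fixed $t$ and very negative $s$,
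\[
\|\tilde Y(t)-Y(t)\|\le C(t)\,e^{2\gamma s}e^{4(t-s)}.
\]
The right-hand side vanishes as $s\to-\infty$ because $2\gamma>4$. This proves uniqueness.

By symmetry and monotonicity, \eqref{collapse} reduces to showing that $y(t):=Y(t,1)$ tends to zero. Lemma \ref{lem:inv} shows that a trajectory which is in $[0,1]$ at a time $t\ge t_0$ stays in $[0,\eta]$ from the time $t+200$ on. Hence, for $t\ge t_0+200$,
\[
0<y(t)<Y(t,1.04)\le\eta,\qquad s(t):=F(t,1)-F(t,\eta)\le F(t,1)-F(t-200,1).
\]
As $F(\cdot,1)$ is nondecreasing and bounded, $s(t)\to0$.

We claim that
\bq\label{speed}
\V\le-0.002\quad\mbox{on }(\eta,1+y(t))\quad\mbox{for large }t.
\eq
On $(\eta,1]$ this is Lemma \ref{lem:inv}. Let $x\in(1,1+y(t))$. Three groups of labels matter.
\begin{itemize}
\item The labels in $(1,1.04)$ lie to the left of $x$, at a distance between $1-\eta$ and $1$. They contribute at most $-0.04(1-\eta)<-0.034$ to $\V(x)$.
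\item The mass in $[1,\ell-1]$ lies within the range of $x$, is symmetric about $\ell/2$, and is at most $2(\eta-0.04)$. It contributes at most $2\eta(\eta-0.04)<0.031$.
\item Any other mass pulling $x$ to the right lies in $(\ell-1,\ell-\eta)$. It contributes at most $s(t)$.
\end{itemize}
This proves \eqref{speed}.

We now use the gradient structure. Let $\Phi(z):=\frac12\min(z^2-1,0)$. The energy per period satisfies
\[
\mathcal E(t):=\frac12\int_0^\ell\!\!\int_\R\Phi\big(Y(t,m')-Y(t,m)\big)\,dm'dm\ge-\frac{\ell^2}{4},\qquad\mathcal E'(t)=-\int_0^\ell|\pa_tY|^2\,dm.
\]
Together with \eqref{speed}, this shows that $f(t):=F(t,1+y(t))-F(t,\eta)$ is integrable at infinity. Finally, the mass in $[-\eta,\eta]$ is symmetric, exceeds $2$, and lies within the range of $y(t)$. Therefore $y'\le-2y+f$ for large $t$, and $y(t)\to0$. \qed

\section{Growth of the initial fluctuations}\label{sec:lin}

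Throughout this section $n$ is large. We center the particle system at $m_n$ and write
\[
X(t,m):=X^n(t,m_n+m)-X^n(0,m_n),\qquad u(t,m):=X(t,m)-m.
\]
We also set
\[
W:=(\log n)^3,\quad D:=(\log n)^{3/2},\quad\delta:=(\log n)^{-1/4},\quad T_*:=\Big\lfloor\frac{\log n}{2\gamma}\Big\rfloor,\quad U(t):=\delta^{0.99}e^{2.1(t-T_*)}.
\]
Since $2.1<\gamma$ and $2.1/(2\gamma)<0.494$, we have, for $0\le t\le T_*$,
\bq\label{Ubounds}
\delta n^{-0.494}\le U(t)\le\delta^{0.99},\qquad n^{-1/2}e^{\gamma t}\le\delta^{-1}U(t).
\eq
Our goal is to show that $u$ follows the linear flow up to the time $T_*$, at which its amplitude is of order $\delta$.

\subsection{Gaussian approximation}

\begin{lemma}\label{lem:data}
One can realize the initial data together with a two-sided Brownian motion $B$ and a random variable $\xi$ such that, with $\tilde B(m):=B(m)+\xi m$, the following holds w.h.p. We have $|\tilde B(m)|\le W+2|m|$ for all $m\in\R$, and, for $|m|,|m'|\le W$,
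\begin{gather}
|u(0,m)-n^{-1/2}\tilde B(m)|\le n^{-3/4},\label{kmt}\\
|u(0,m)-u(0,m')|\le n^{-0.503}+n^{-0.496}|m-m'|.\label{mod0}
\end{gather}
\end{lemma}
\begin{proof}
The spacings of the ordered initial positions can be written as $(1+\vartheta)E_i/n$. Here $E_1,\dots,E_{N+1}$ are independent standard exponential variables, and $1+\vartheta=N/\sum_iE_i$. Put $\xi:=\sqrt n\,\vartheta$. It is of order $L^{-1/2}$ in probability, so $|\xi|\le1$ w.h.p.

By the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, the partial sums $S_k$ of such variables can be coupled with a Brownian motion $b$ so that $\max_{k\le K}|S_k-k-b(k)|\le C\log K$ with probability at least $1-1/K$. We apply it to the spacings on each side of the label $m_n$, with $K$ of order $nW$, and rescale $b$. This gives $u(0,m)=\vartheta m+(1+\vartheta)\big(n^{-1/2}B(m)+O(n^{-1}\log n)\big)$ for $|m|\le W$, and hence \eqref{kmt}.

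The growth bound on $\tilde B$ is standard, and so is the estimate $|B(m)-B(m')|\le(\log n)\big(|m-m'|^{1/2}+n^{-1/2}\big)$ on $[-W,W]$, valid w.h.p. The latter implies \eqref{mod0}, because $n^{-0.503}+n^{-0.496}h\ge2n^{-0.4995}\sqrt h$ for $h\ge0$.
\end{proof}

We now study the linear evolution $w(t):=n^{-1/2}e^{tA}\tilde B$.

\begin{lemma}\label{lem:w}
There are random variables $\tau_n$ and $\theta_n$ with the laws described in Theorem \ref{thm:main} such that, w.h.p.,
\begin{gather}
|w(j,m)|\le U(j)/200\quad\mbox{for all }|m|\le W\mbox{ and all integers }0\le j\le T_*,\label{wsup}\\
\big|w(T_*,m)+e^{\gamma(T_*-T_n+\tau_n)}\sin(q(m-\theta_n))\big|\le\delta^2\quad\mbox{for }|m|\le\delta^{-1/2}.\label{wloc}
\end{gather}
\end{lemma}
\begin{proof}
We use the decomposition of Lemma \ref{lem:semi} and set $Z_t:=n^{-1/2}k_t*\tilde B$. For $|m|\le W$ and $t\le T_*$, the growth bound on $\tilde B$ and $2.1<\gamma_1<\gamma$ give
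\bq\label{rem}
|w(t,m)-2\,\mathrm{Re}\,Z_t(m)|\le CWn^{-1/2}e^{\gamma_1t}\le n^{-c}U(t).
\eq
The Fourier transform of $k_t$ vanishes near the origin. So the affine part of $\tilde B$ does not contribute, and $Z_t(m)=n^{-1/2}\int K_t(m-y)\,dB(y)$, where $\hat K_t=\chi e^{t\Gamma}/(ip)$. Thus $Z_t$ is a stationary centered complex Gaussian process. Since $\chi$ is supported in $(0,\infty)$, we have $\E[Z_t(0)^2]=0$. Laplace's method gives, as $t\to\infty$,
\bq\label{var}
\sigma_t^2:=\E|Z_t(0)|^2=\frac1{2\pi n}\int\frac{\chi^2e^{2t\Gamma}}{p^2}\,dp\sim\frac{e^{2\gamma t}}{2q^2n\sqrt{\pi\beta t}},
\eq
and also
\bq\label{env}
\E\big|\pa_m\big(e^{-iqm}Z_t(m)\big)\big|^2\le\frac{C\sigma_t^2}{1+t}.
\eq
In particular, $\sigma_{T_*}$ is of order $\delta$, and
\[
\sigma_j\le C\delta e^{-\gamma(T_*-j)}(1+T_*-j)^{1/4}\le C\delta^{0.01}U(j).
\]
By \eqref{env} and the Sobolev embedding, the supremum of $|Z_j|$ over a unit interval has $k$-th moment at most $C_k\sigma_j^k$, for every $k$. We take a union bound over the $O((\log n)^4)$ pairs of a time $j$ and a unit interval, with $k$ large. It shows that w.h.p. $|Z_j|\le\delta^{-0.005}\sigma_j$ on $[-W,W]$ for all $j\le T_*$. With \eqref{rem}, this proves \eqref{wsup}.

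Next, \eqref{env} gives
\[
\E\sup_{|m|\le\delta^{-1/2}}|Z_{T_*}(m)-e^{iqm}Z_{T_*}(0)|\le C\delta^{-1/2}\,\delta\,T_*^{-1/2}\le C\delta^{5/2}.
\]
We define $\tau_n\in\R$ and $\theta_n\in[0,\ell)$ by the identity
\[
2\,\mathrm{Re}\big(e^{iqm}Z_{T_*}(0)\big)=-e^{\gamma(T_*-T_n+\tau_n)}\sin(q(m-\theta_n)).
\]
Then \eqref{wloc} follows from Markov's inequality and \eqref{rem}. The variable $Z_{T_*}(0)$ is a circular Gaussian, so $\theta_n$ is uniform and independent of $\tau_n$. Moreover, $e^{2\gamma\tau_n}$ is exponential with mean $4\sigma_{T_*}^2e^{2\gamma(T_n-T_*)}$, which converges to $2q^{-2}\sqrt{2\gamma/(\pi\beta)}$ by \eqref{var}.
\end{proof}

\subsection{Estimate of the microscopic oscillations}
From now on we work on the event on which the conclusions of Lemmas \ref{lem:data} and \ref{lem:w} hold, and the arguments are deterministic. In the next two lemmas we assume that, for some $t\le T_*$ and $W'\in[W/2,W]$,
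\bq\label{apriori}
|u(s,m)|\le U(s)\quad\mbox{for }0\le s\le t,\ |m|\le W'.
\eq
We put
\[
a(s):=n^{-0.503}e^{2.05s},\qquad b(s):=100\,U(s),\qquad\zeta(s,m):=e^{|m|-W'+\Lambda_0s},
\]
where $\Lambda_0\ge12$ is a large absolute constant.

The following lemma is the key estimate. The term $a$ bounds the jumps of $u$, and hence the masses of the microscopic clusters. The large scales feed the slope $b$ but not $a$, which therefore grows at a rate smaller than $\gamma$.

\begin{lemma}\label{lem:osc}
Assume \eqref{apriori}. Then, for $s\le t$ and $|m|,|m'|\le W'$,
\bq\label{osc}
|u(s,m)-u(s,m')|\le a(s)+b(s)|m-m'|+\zeta(s,m)+\zeta(s,m').
\eq
\end{lemma}
\begin{proof}
If $|m-m'|\ge1$, or if one of $|m|,|m'|$ exceeds $W'-3$, then the right-hand side is larger than $4U(s)$ and there is nothing to prove. Consider the remaining pairs. At $s=0$, the inequality holds without the terms $\zeta$, by \eqref{mod0} and \eqref{Ubounds}. Suppose that \eqref{osc} holds up to some time, and let $x:=X(s,m)$ and $x':=X(s,m')$.

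Let $|y|\le W'-1$, and let $m_y$ be $F(y)$ or $F(y-)$. By \eqref{apriori} we have $|m_y-y|\le U$. By \eqref{inv}, the corresponding value of $G$ satisfies
\bq\label{Gu}
-G(y\pm)=y-m_y\in[u(m_y-),u(m_y+)].
\eq
Inequality \eqref{osc} passes to one-sided limits. For $y,y'$ within distance $1$ of $x,x'$ respectively, we have $|m_y-m_{y'}|\le|y-y'|+|G(y)-G(y')|$. It follows that
\[
|G(y)-G(y')|\le\frac{a+b|y-y'|+C\zeta(s,m)}{1-b},
\]
and the same holds for the left limits. We insert this into the two boundary terms of \eqref{vG}, and use $|G|\le U$ in the integral term. We get
\[
|\pa_su(s,m)-\pa_su(s,m')|\le\frac{2\big(a+b|x-x'|+C\zeta\big)}{1-b}+2U|x-x'|.
\]
Moreover, $|x-x'|\le(1+b)|m-m'|+a+C\zeta$, and $b\le100\,\delta^{0.99}\to0$. For large $n$ we conclude that
\[
|\pa_su(s,m)-\pa_su(s,m')|\le2.05\,a+2.1\,b\,|m-m'|+C\zeta(s,m),
\]
where $C$ does not depend on $\Lambda_0$. The first two terms are exactly $a'+b'|m-m'|$. If $\Lambda_0\ge2C$, integration in time yields \eqref{osc} with $\zeta/2$ in place of $\zeta$. A continuity argument completes the proof.
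\end{proof}

\subsection{Validity of the linear approximation}

\begin{lemma}\label{lem:duh}
Assume \eqref{apriori}. Then, for $|m|\le W'-D$,
\[
|u(t,m)-w(t,m)|\le CU(t)^2+n^{-0.002}U(t).
\]
\end{lemma}
\begin{proof}
Let $|m|\le W'-4$, $x=X(s,m)$ and $|y|\le1$. The label $m_{x+y}$ is within $2U$ of $m+y$. Thus \eqref{Gu} and \eqref{osc} give
\[
|G((x+y)\pm)+u(s,m+y)|\le a+2bU+C\zeta(s,m).
\]
By \eqref{vG}, we obtain $|\pa_su-Au|\le C(a+U^2+\zeta)$ at such labels.

Now set $\tilde u:=u\mb_{\{|m|\le W'-2\}}$. We have $|\tilde u|\le U$ and $|\pa_s\tilde u|\le4U$ everywhere, and $\zeta\ge e^{-4}$ for $|m|\ge W'-4$. Together with Lemma \ref{lem:data}, this gives, on the whole line,
\[
|\pa_s\tilde u-A\tilde u|\le C(a+U^2+\zeta),\qquad|\tilde u(0)-w(0)|\le n^{-3/4}+C\zeta(0,\cdot).
\]
We apply Duhamel's formula. For the bounded terms we use \eqref{semi1}. For the terms $\zeta$ we note that $|g|\le e^{|m|}$ implies $|Ag|\le4e\cdot e^{|m|}$, and hence $|e^{sA}g|\le e^{11s}e^{|m|}$. We find
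\[
|\tilde u(t,m)-w(t,m)|\le Cn^{-0.503}(1+t)^3e^{\gamma t}+C\int_0^t(1+t-s)^3e^{\gamma(t-s)}U(s)^2\,ds+C\zeta(t,m),
\]
where we used $2.05<\gamma$ to integrate $a$. The first term is at most $\frac12n^{-0.002}U(t)$ by \eqref{Ubounds}. The second is at most $CU(t)^2$, because $4.2>\gamma$. For $|m|\le W'-D$, the third is at most $Ce^{\Lambda_0T_*-D}\le n^{-2}$.
\end{proof}

We can now remove the assumption \eqref{apriori}.

\begin{proposition}\label{prop:lin}
With high probability, $|u(t,m)|\le U(t)$ for $t\le T_*$ and $|m|\le W/2$, and
\bq\label{exit}
\big|u(T_*,m)+e^{\gamma(T_*-T_n+\tau_n)}\sin(q(m-\theta_n))\big|\le C\delta^{1.98}\quad\mbox{for }|m|\le\delta^{-1/2}.
\eq
\end{proposition}
\begin{proof}
Put $W_j:=W-2jD$, so that $W_j\ge W/2$ for $j\le T_*$. We show by induction on $j$ that \eqref{apriori} holds with $t=j$ and $W'=W_j$. For $j=0$ this follows from Lemma \ref{lem:data} and \eqref{Ubounds}.

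Suppose that it holds for some $j<T_*$. By Lemma \ref{lem:duh} and \eqref{wsup}, we have $|u(j,m)|\le U(j)/100$ for $|m|\le W_j-D$. We apply Proposition \ref{prop:stab} on $[j,j+1]$ with the regular solution $Y(t,m)=m$. For $s\in[j,j+1]$ and $|m|\le W_{j+1}$, it gives
\[
|u(s,m)|\le\frac{e^4}{100}U(j)+e^{\Lambda-D}\le U(s).
\]
This completes the induction. Finally, \eqref{exit} follows from Lemma \ref{lem:duh} at $t=T_*$ and \eqref{wloc}.
\end{proof}

\section{Formation of clusters}\label{sec:cl}

\subsection{Proof of Theorem \ref{thm:main}}
The sequence $\tau_n$ is tight. After increasing $S$, it therefore suffices to argue on the event on which $|\tau_n|\le S$ and Proposition \ref{prop:lin} holds. Constants may now depend on $S$. Consider the regular solution
\[
Y^n(t,m):=\theta_n+Y(t-T_n+\tau_n,m-\theta_n).
\]
By the definitions of $T_n$ and $T_*$, we have
\bq\label{gap}
T_n-T_*=\gamma^{-1}\log(1/\delta)+O(1).
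\eq
For $t\le T_*$ and $|m|\le S$, both $X(t,m)$ and $Y^n(t,m)$ are within $C\delta^{0.99}$ of $m$, by Proposition \ref{prop:lin} and \eqref{anc}. At the time $T_*$, the estimates \eqref{anc} and \eqref{exit} give
\[
|X(T_*,m)-Y^n(T_*,m)|\le C\delta^{1.98}\quad\mbox{for }|m|\le\delta^{-1/2}.
\]
By Theorem \ref{thm:per}, $Y$ is uniformly bi-Lipschitz for $t\le2S$, and $\int_{-\infty}^{2S}\|\rho(t)-1\|\,dt<\infty$. We apply Proposition \ref{prop:stab} on $[T_*,T_n+S]$, in the window $|m|\le\delta^{-1/2}$. By \eqref{gap},
\[
E(T_n+S)\le C\delta^{1.98}e^{4(T_n-T_*)}\le C\delta^{1.98-4/\gamma}\le C\delta^{0.09}.
\]
The time interval has length $O(\log\log n)$, whereas $\delta^{-1/2}=(\log n)^{1/8}$. So the exponential term in Proposition \ref{prop:stab} is smaller than $\delta$ for $|m|\le S$. We conclude that
\[
\sup_{t\le T_n+S}\ \sup_{|m|\le S}|X(t,m)-Y^n(t,m)|\le C(\log n)^{-0.02}.
\]
This completes the proof. \qed

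\subsection{Proof of Theorem \ref{thm:2R}}
Fix a large $H$ and divide the labels $(0,L]$ into consecutive intervals of length $H$, the last one possibly shorter. Let $J$ be such an interval. We call $J$ \emph{good} if, at the time $T_n+s$, there are real numbers $\theta$ and $x$ with the following property. For every $k\in\Z$ such that the \emph{core}
\[
I_k:=[\theta+k\ell-1,\theta+k\ell+1]
\]
is within distance $3$ of $J$, all the labels of $I_k$ have their positions within $r/4$ of $x+k\ell$.

Theorem \ref{thm:main} holds for every admissible sequence $m_n$, and hence uniformly in $m_n$. We combine it with \eqref{collapse} and the tightness of $\tau_n$. For every $J$ at a distance of more than $(\log n)^3$ from the endpoints, we obtain
\[
\mathbb P(J\mbox{ is not good})\le\omega_H(s)+o(1)\quad\mbox{as }n\to\infty,
\]
where $\omega_H(s)\to0$ as $s\to\infty$, and $o(1)$ is uniform in $J$.

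Let $J$ be good. Every core inside $J$ contains a block. Conversely, a block in $J$ occupies a label interval of length at least $3/2>\ell-2$, so it meets a core. It meets only one, since the positions of different cores are more than $1$ apart. The blocks which meet a given core thus lie in a label interval of length $2\ell-2<3$, and no two of them are disjoint. Hence the largest number of disjoint blocks in $J$ is $H/\ell+O(1)$.

An arbitrary interval $J$ contains at most $2H/3$ disjoint blocks, and among disjoint blocks at most one straddles a given endpoint. Summing over $J$, we get
\[
\E\left|\frac{\mathcal N_r(T_n+s)}{L}-\frac1\ell\right|\le C\Big(\frac1H+\omega_H(s)+o(1)+\frac{(\log n)^3+H}{L}\Big).
\]
We let $n\to\infty$, then $s\to\infty$, and finally $H\to\infty$. \qed

\appendix

\section{The linearized semigroup}\label{app}

The operator $A$ is the convolution with a compactly supported finite measure. Thus $e^{tA}$ is the convolution with the measure whose Fourier transform is $e^{t\Gamma}$. Fix a smooth function $\chi$ with values in $[0,1]$, supported in $(2,3)$ and equal to one near $q$. Let $k_t$ be the Schwartz function with $\hat k_t=\chi e^{t\Gamma}$.

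\begin{lemma}\label{lem:semi}
There is $\gamma_1\in(2.1,\gamma)$ such that, for $t\ge0$,
\[
e^{tA}g=(k_t+\overline{k_t}+r_t)*g,\qquad\int(1+|m|)\,|r_t|(dm)\le Ce^{\gamma_1t}.
\]
Moreover,
\bq\label{semi1}
\|e^{tA}g\|\le C(1+t)^3e^{\gamma t}\|g\|.
\eq
\end{lemma}
\begin{proof}
We have $\hat r_t=e^{-2t\cos p}+h_t$, where
\[
h_t(p):=\big(1-\chi(p)-\chi(-p)\big)e^{t\Gamma(p)}-e^{-2t\cos p}.
\]
The first term is the Fourier transform of $\sum_j(-t)^j(\delta_1+\delta_{-1})^{*j}/j!$. The total variation of this measure, weighted by $1+|m|$, is at most $(1+2t)e^{2t}$.

By Lemma \ref{lem:symb}, there is $\gamma_0\in(2.1,\gamma)$ such that $\Gamma\le\gamma_0$ on the support of $1-\chi(p)-\chi(-p)$. For $|p|\ge3$ we have $h_t=e^{-2t\cos p}\big(e^{2t\sin p/p}-1\big)$, and $\sin p/p$ and its derivatives are $O(1/|p|)$. Therefore
\[
|h_t|+|h_t'|+|h_t''|\le\frac{C(1+t)^3e^{\gamma_0t}}{1+|p|}\quad\mbox{on }\R.
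\]
The Cauchy--Schwarz inequality and Plancherel's theorem give $\int(1+|m|)|g|\,dm\le C\|\hat g\|_{H^2}$ for every $g$. This proves the bound on $r_t$ for any $\gamma_1\in(\gamma_0,\gamma)$. The same inequality yields $\int|k_t|\le C(1+t)^2e^{\gamma t}$, and \eqref{semi1} follows.
\end{proof}

\end{document}
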